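\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=red!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Gain}{\textup{\textsf{Gain}}}
\newcommand{\ALG}{\textup{\textsf{ALG}}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pois}{\mathrm{Pois}}
\allowdisplaybreaks

\title{Beating $1-1/e$ for Stationary Bipartite Matching:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stationary online bipartite matching. Offline and online nodes arrive in Poisson streams. An offline node leaves after an exponential time, and an online node is lost unless it is matched on arrival. AmaniHamedani, Aouad, Pollner and Saberi \cite{AAPS24} proved that a polynomial-time algorithm can earn a $(1-1/e+\delta)$-fraction of the reward of the optimal online policy, for an unspecified constant $\delta>0$.

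We give a short, self-contained proof of this theorem, with the explicit ratio $0.635$. One algorithm handles all instances. It collects independent proposals in two rounds, and it discards waiting nodes at a rate that makes its steady state an explicit mixture of Poisson distributions. The gain over $1-1/e$ then follows from a two-time correlation of infinite-server queues, which has a closed form.
\end{abstract}

\section{Introduction}

The ratio $1-1/e$ has been the standard point of comparison in online matching since the work of Karp, Vazirani and Vazirani \cite{KVV90}. In their model, the offline nodes are all present at the start and never leave. In markets such as organ allocation or ride-hailing, the waiting side is instead renewed all the time, and its members leave without notice. The stationary model \cite{CILLN20,AS22} describes such markets.

For this model, Aouad and Sar{\i}ta\c{c} \cite{AS22} obtained a $(1-1/e)$-approximation to the optimal online policy. AmaniHamedani, Aouad, Pollner and Saberi \cite{AAPS24} then showed that $1-1/e$ can be beaten by a universal constant. To our knowledge, theirs is the only proof of this fact, and the recent overview in \cite{ANNS26} lists no better ratio. The proof is long. It treats three families of instances with an algorithm based on pivotal sampling. It transforms the remaining instances and runs a second algorithm on them, whose analysis uses stochastic dominance, a rearrangement inequality and renewal theory. This paper gives a proof that needs none of these steps.

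\paragraph{Problem formulation: Online stationary bipartite matching.}
An instance has finite sets $I$ of offline types and $J$ of online types, positive rates $\lambda_i,\mu_i,\gamma_j$, and rewards $r_{i,j}\ge0$. Nodes of types $i\in I$ and $j\in J$ arrive in independent Poisson processes of rates $\lambda_i$ and $\gamma_j$, and the system starts empty. Each offline node of type $i$ departs after an independent $\mathrm{Exp}(\mu_i)$ time. An arriving online node of type $j$ is either lost or matched at once to a waiting, unmatched offline node. If that node has type $i$, the match earns $r_{i,j}$. An online policy learns of arrivals and departures only when they happen. Writing $\ALG[0,t]$ for the reward of a policy $\ALG$ up to time $t$, we measure it by\footnote{The results are the same if the $\liminf$ is taken inside the expectation. The upper bound of Claim~\ref{clm:lp} carries over by Fatou's lemma, and the average reward of our algorithm converges almost surely.}
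\[
\Gain(\ALG):=\liminf_{t\to\infty}\frac{\E\big[\ALG[0,t]\big]}{t}.
\]
The benchmark is the optimal online policy $\opton$, whose running time is unrestricted.

\subsection{Our Results}

We prove the main theorem of \cite{AAPS24}, for all instances and with an explicit constant.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{thm}\label{thm:main}
Online stationary matching admits a polynomial-time online algorithm $\ALG$ with
\[
\Gain(\ALG)\ \ge\ 0.635\cdot\Gain(\opton).
\]
In particular, the approximation ratio $1-1/e+\delta$ is achievable with $\delta=0.0028$.
\end{thm}
\end{mdframed}

The proof uses only the textbook facts on Poisson processes and Markov chains listed in Appendix~\ref{app:prelim}.

\subsection{Our Techniques}

We keep the central idea of \cite{AAPS24}. Each offline node is labeled \emph{top} or \emph{bottom} by a fair coin, and top nodes are served first. They then shield the bottom nodes part of the time, so the bottom nodes are available more often. The proposal probabilities $p_{i,j}$ and the integration over reward thresholds used below also come from that paper. We change how the idea is implemented and analyzed.

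\paragraph{An exactly solvable process.}
The analysis in \cite{AAPS24} bounds the true queues from below by ``weakly correlated Markov chains''. Our algorithm discards nodes so that its queues follow chains of this kind exactly, with fractional proposal probabilities allowed. The top queues are then independent infinite-server queues. Given their history, the bottom queues are independent Poisson variables with explicit means.

\paragraph{One algorithm for all instances.}
Three small devices replace the division into easy and hard instances. A dummy offline type saturates every online type, so that all online types take part in the shielding. Choosing the best proposer within each round takes care of edge weights. Finally, raising the proposal probabilities of bottom nodes by $4\%$ takes the place of pivotal sampling.

\paragraph{Key technical component.}
An online node turns to the bottom nodes only when no top node proposes to it. Conditioned on this event, the top nodes were probably also scarce in the recent past, which is when the shielding was needed. In \cite{AAPS24}, renewal theory is used to show that this effect wears off. We compute the effect exactly, and bound it by the following observation. A top node that shields a given bottom node at rate $w$ is itself removed at rate at least $w$. Hence its absence is forgotten within time about $1/w$. In the proof, this observation is the single inequality \eqref{eq:key}.

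\subsection{Further related work}

\paragraph{Online stationary matching.}
With one offline type, Kessel et al.\ \cite{KSSW22} gave a $0.656$-approximation to $\opton$. An approximation scheme is known for a constant number of offline types \cite{AAS25}, and hardness results for an unbounded number appear in \cite{YV26}. Against the offline optimum, the ratio $1-1/\sqrt e$ of Patel and Wajc \cite{PW24} was slightly improved as a second result of \cite{AAPS24}. Arnosti, Niazadeh, Nuti and Simon \cite{ANNS26} have since obtained the optimal ratio $1/2$, so we do not treat that benchmark.

\paragraph{Techniques from other settings.}
Several of our tools have precedents. Constraint~\eqref{lp:jl} has the form of a constraint in the Jaillet--Lu LP for online stochastic matching \cite{MOS12,JL14}. Huang and Shu \cite{HS21} derive that constraint from subset constraints, as we do, and Yan \cite{Yan22} uses it to beat $1-1/e$ with edge weights. Padding a fractional matching with dummy vertices is common; see, e.g., \cite{DF22}. In discrete time, losing proposers are discarded to keep the process tractable in \cite{BDPSW24}. The mixed Poisson law of an infinite-server queue in a random environment is also well known \cite{DAu08,JMDW15}.

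\section{Independent Proposals Applied to a Compact LP Relaxation}\label{sec:algo}

\subsection{A Compact LP Relaxation}

Let $\rho_i:=\lambda_i/\mu_i$ and $a^+:=\max(a,0)$. In the following program, $y_{i,j}$ stands for the fraction of type-$j$ arrivals that are matched to type $i$, and $q_i$ for the mean number of waiting nodes of type $i$.
\begin{align}
\max\quad & \sum_{j\in J}\gamma_j\sum_{i\in I}r_{i,j}\,y_{i,j} \tag{LP}\label{LP}\\
\text{s.t.}\quad & \mu_iq_i+\sum_{j\in J}\gamma_jy_{i,j}=\lambda_i && \forall i\in I \label{lp:flow}\\
& 0\le y_{i,j}\le q_i && \forall i\in I,\ j\in J \label{lp:online}\\
& \sum_{i\in I}y_{i,j}\le1 && \forall j\in J \label{lp:cap}\\
& \sum_{i\in I}(2y_{i,j}-\rho_i)^+\le\tfrac13 && \forall j\in J. \label{lp:jl}
\end{align}
Constraints \eqref{lp:flow}--\eqref{lp:cap} are those of \cite{AS22}. Constraint~\eqref{lp:jl} is the only consequence we need of the exponentially many subset constraints in \cite{AAPS24}. After adding one auxiliary variable for each positive part, \eqref{LP} is a linear program of size $O(|I||J|)$. Its validity is proved in Appendix~\ref{app:lp}.

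\begin{claim}\label{clm:lp}
$\Gain(\opton)\le\mathrm{OPT}\eqref{LP}$.
\end{claim}

\paragraph{Saturating the online types.}
Fix an optimal solution $(y,q)$. We add to $I$ a dummy type $0$ with
\[
r_{0,j}=0,\qquad y_{0,j}=1-\sum_{i\ne0}y_{i,j},\qquad q_0=2,\qquad \mu_0=\sum_j\gamma_j,\qquad \lambda_0=\mu_0q_0+\sum_j\gamma_jy_{0,j}.
\]
The algorithm simulates the arrivals and departures of this type. A match to a dummy node means that the online node is lost. The objective is unchanged, and all constraints still hold because $\rho_0\ge q_0\ge2y_{0,j}$. From now on, therefore,
\begin{equation}\label{eq:sat}
\sum_{i\in I}y_{i,j}=1\qquad\text{for every }j\in J.
\end{equation}

\paragraph{Notation.}
Constraints \eqref{lp:flow} and \eqref{lp:online} give $0<q_i\le\rho_i$. We define
\[
p_{i,j}:=\frac{y_{i,j}}{q_i}\in[0,1],\qquad
\Gamma_i:=\sum_j\gamma_jp_{i,j},\qquad
\nu_i:=\mu_i+\Gamma_i,\qquad
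g_i:=\frac{\Gamma_i}{\nu_i}\in[0,1).
\]
In this notation, \eqref{lp:flow} says that $q_i=\lambda_i/\nu_i=(1-g_i)\rho_i$. Thus $g_i$ is the fraction of type-$i$ nodes that the LP matches. For $H\subseteq I$ we write $y_j(H):=\sum_{i\in H}y_{i,j}$.

\subsection{Algorithm with Two Rounds of Proposals}

To \emph{discard} a node is to decide never to match it. An offline node is \emph{available} if it has arrived and has not departed, been matched, or been discarded.

\begin{algorithm}[H]
\caption{Two-Round Proposals}\label{alg}
\begin{algorithmic}[1]
\State Solve \eqref{LP}, add the dummy type, and set $\hat p_{i,j}\gets\min(1,\,1.04\,p_{i,j})$
\State Label each arriving offline node \emph{top} or \emph{bottom} by a fair coin
\ForAll{online arrivals, of type $j$ say,}
  \State Each available top node of type $i$ proposes independently with probability $p_{i,j}$
  \If{no top node proposed}
    \State Each available bottom node of type $i$ proposes independently with probability $\hat p_{i,j}$
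  \EndIf
  \State Match the arrival to a proposer of largest reward, if there is a proposer
\EndFor
\State At all times, discard each available node $u$ at rate $\sum_j\gamma_j\ell_{u,j}$, where $\ell_{u,j}$ is the probability that $u$ would propose and not be matched if a type-$j$ node arrived now \label{line:discard}
\end{algorithmic}
\end{algorithm}

Ties are broken by a fixed order on types, and then by arrival time. A proposer that loses stays available. Line~\ref{line:discard} removes nodes at the rate at which they lose, but it uses independent exponential clocks, so two nodes never leave together.

\paragraph{Computational tractability.}
The probability that a node proposes and is matched is its own proposal probability, times the probability that no node of higher priority proposes. This is an explicit product, so the rates in Line~\ref{line:discard} are easy to compute. Nodes with the same type and label can be treated as a group. Each event then costs a number of arithmetic operations polynomial in $|I|$, $|J|$ and the logarithm of the queue lengths. Each node is discarded at most once, and dummy nodes arrive at rate at most $3\sum_j\gamma_j$. So the algorithm creates only a constant number of extra events per real arrival, on average.

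\subsection{The Steady State via Poisson Thinning}

Let $Q_i^\uparrow(t)$ and $Q_i^\downarrow(t)$ be the numbers of available top and bottom nodes of type $i$ at time $t$. Set
\[
\phi_k(t):=\prod_{i\in I}(1-p_{i,k})^{Q_i^\uparrow(t)}
\qquad\text{and}\qquad
d_i(t):=\mu_i+\sum_{k\in J}\gamma_k\,\hat p_{i,k}\,\phi_k(t),
\]
with $0^0=1$. Given the queues, $\phi_k(t)$ is the probability that no top node proposes to a type-$k$ arrival at time $t$.

\begin{lemma}\label{lem:steady}
Under Algorithm~\ref{alg}, $(Q^\uparrow,Q^\downarrow)$ is an ergodic Markov chain. It has a stationary version, indexed by $t\in\mathbb R$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Independently for each $i$, top nodes of type $i$ arrive at rate $\lambda_i/2$ and stay for independent $\mathrm{Exp}(\nu_i)$ times. In particular, $Q_i^\uparrow(0)\sim\Pois(q_i/2)$.
\item Given the whole trajectory of the top nodes, the $Q_i^\downarrow(0)$ are independent Poisson variables with means
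\[
L_i:=\frac{\lambda_i}{2}\int_0^\infty\exp\Big(-\int_0^t d_i(-s)\,ds\Big)\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Line~\ref{line:discard}, the rate at which a node is matched plus the rate at which it is discarded equals the rate at which it proposes. Adding departures, a top node of type $i$ leaves at rate $\nu_i$, and a bottom node of type $i$ at rate $d_i(t)$. Nodes leave one at a time. So the queues form a Markov chain in which each coordinate increases by one at rate $\lambda_i/2$, while $Q_i^\uparrow$ and $Q_i^\downarrow$ decrease by one at rates $\nu_iQ_i^\uparrow$ and $d_iQ_i^\downarrow$. The chain is irreducible, and it is non-explosive because the arrival rates are bounded.

We now build a stationary chain with the same rates, which also proves ergodicity. Generate the top nodes on $\mathbb R$ as in (i). Independently, let bottom nodes of type $i$ arrive at rate $\lambda_i/2$, each with its own $\mathrm{Exp}(1)$ mark. A bottom node leaves when the integral of $d_i$ since its arrival reaches its mark. The construction is invariant under time shifts, and by memorylessness it has the required rates. Given the top trajectory, a bottom node that arrived at time $-t$ is still there at time $0$ with probability $\exp(-\int_0^td_i(-s)\,ds)$, independently of all other bottom nodes. Fact~\ref{fact:poisson} gives (ii).
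\end{proof}

We work with this stationary version from now on, and consider a type-$j$ node that arrives at time $0$. For $H\subseteq I$, let $M_j(H)$ be the probability that it receives a proposal, in either round, from a node with type in $H$. It earns at least $w>0$ exactly when it receives a proposal from $H_{j,w}:=\{i:r_{i,j}\ge w\}$. By Fact~\ref{fact:pasta},
\begin{equation}\label{eq:gain}
\Gain(\ALG)=\sum_j\gamma_j\int_0^\infty M_j(H_{j,w})\,dw,
\qquad\text{while}\qquad
\mathrm{OPT}\eqref{LP}=\sum_j\gamma_j\int_0^\infty y_j(H_{j,w})\,dw .
\end{equation}
So it suffices to compare $M_j(H)$ with $y_j(H)$.

The number of top proposers with type in $H$ is $\Pois(y_j(H)/2)$. Let $\cE_j$ be the event that there is no top proposer at all. By \eqref{eq:sat}, $\Pr[\cE_j]=e^{-1/2}$. Given $\cE_j$ and the top trajectory, the number of bottom proposers with type in $H$ is Poisson with mean
\[
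\Lambda_j(H):=\sum_{i\in H}\hat p_{i,j}L_i .
\]
Adding the contributions of the two rounds, we obtain the exact formula
\begin{equation}\label{eq:M}
M_j(H)=1-e^{-y_j(H)/2}+e^{-1/2}\Big(1-\E\big[e^{-\Lambda_j(H)}\,\big|\,\cE_j\big]\Big).
\end{equation}

\paragraph{The $\mathbf{(1-1/e)}$ bound.}
As a warm-up, suppose that we had set $\hat p=p$. Then $d_i\le\nu_i$, so $L_i\ge q_i/2$ and $\Lambda_j(H)\ge y_j(H)/2$. By \eqref{eq:M} and concavity,
\[
M_j(H)\ge(1+e^{-1/2})\big(1-e^{-y_j(H)/2}\big)\ge(1-1/e)\,y_j(H).
\]
The bound $d_i\le\nu_i$ ignores the factors $\phi_k$, that is, the shielding. The next section takes them into account.

\section{Improved Approximation Ratio}\label{sec:ratio}

Theorem~\ref{thm:main} follows from two lemmas, both stated in terms of the function
\[
h(g):=1-0.04\,g+0.3\,\frac{g^2}{1+g}.
\]
The first says that the bottom round does at least as well as if the bottom queues were independent $\Pois(q_ih(g_i)/2)$ variables. The term $-0.04g$ is the cost of raising $p$ to $\hat p$, and the last term is the gain from shielding.

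\begin{lemma}\label{lem:bottom}
For all $j\in J$ and $H\subseteq I$,
\[
\E\big[e^{-\Lambda_j(H)}\,\big|\,\cE_j\big]\le\exp\Big(-\frac12\sum_{i\in H}\hat p_{i,j}\,q_i\,h(g_i)\Big).
\]
\end{lemma}

The second says that each edge gains $3\%$ over the warm-up, apart from a loss that Constraint~\eqref{lp:jl} keeps small.

\begin{lemma}\label{lem:edge}
For all $i\in I$ and $j\in J$,
\[
\hat p_{i,j}\,q_i\,h(g_i)\ge1.03\,y_{i,j}-0.04\,(2y_{i,j}-\rho_i)^+ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j$ and $H$, and let $x:=y_j(H)\in[0,1]$. Since $y_{i,j}\le q_i\le\rho_i$, we have $(2y_{i,j}-\rho_i)^+\le y_{i,j}$. Together with \eqref{lp:jl}, this gives $\sum_{i\in H}(2y_{i,j}-\rho_i)^+\le\min(x,1/3)$. Substituting the two lemmas into \eqref{eq:M},
\[
M_j(H)\ge f(x):=1-e^{-x/2}+e^{-1/2}\big(1-e^{-z(x)/2}\big),
\qquad z(x):=1.03\,x-0.04\min(x,1/3).
\]
On each of the intervals $[0,1/3]$ and $[1/3,1]$, the function $z$ is affine, so $f$ is concave. At the endpoints,
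\[
f(0)=0,\qquad f(1/3)>0.24>\frac{0.635}{3},\qquad f(1)=1-e^{-121/120}>0.635 .
\]
Hence $M_j(H)\ge0.635\,y_j(H)$. The theorem follows from \eqref{eq:gain} and Claim~\ref{clm:lp}.
\end{proof}

\subsection{The Bottom Round: Proof of Lemma~\ref{lem:bottom}}

Define
\[
S_i(t):=\sum_{k\in J}\gamma_k\,p_{i,k}\,\big(1-\phi_k(t)\big)\in[0,\Gamma_i]
\qquad\text{and}\qquad
D_i:=\int_0^\infty e^{-\nu_is}\,S_i(-s)\,ds\in[0,1].
\]
Here $S_i(t)$ is the rate at which the top nodes shield a bottom node of type $i$, and $D_i$ is the discounted total shielding before time $0$. The heart of the proof is that conditioning on $\cE_j$ leaves a good part of this shielding in place.

\begin{lemma}\label{lem:shield}
For all $i\in I$ and $j\in J$, we have $\displaystyle\E[D_i\mid\cE_j]\ge0.39\,\frac{g_i^2}{1+g_i}$.
\end{lemma}

\begin{proof}
Fix $k\in J$ and $s>0$. By Lemma~\ref{lem:steady}(i) and Fact~\ref{fact:poisson}, the numbers of top nodes of type $i'$ that are available at both times $-s$ and $0$, only at $-s$, and only at $0$ are independent Poisson variables. The first has mean $q_{i'}e^{-\nu_{i'}s}/2$, and the other two have mean $q_{i'}(1-e^{-\nu_{i'}s})/2$. A node of these three kinds contributes to $\phi_j(0)\phi_k(-s)$ a factor $(1-p_{i',j})(1-p_{i',k})$, $1-p_{i',k}$, and $1-p_{i',j}$, respectively. Therefore, using \eqref{eq:sat},
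\[
\E[\phi_j(0)\phi_k(-s)]
=\exp\Big(-\sum_{i'}\frac{q_{i'}}2\big(p_{i',j}+p_{i',k}-p_{i',j}\,p_{i',k}\,e^{-\nu_{i'}s}\big)\Big)
=e^{-1+C_k(s)/2},
\]
where $C_k(s):=\sum_{i'}y_{i',j}\,p_{i',k}\,e^{-\nu_{i'}s}\in[0,1]$. Given the top trajectory, $\cE_j$ has probability $\phi_j(0)$. So dividing by $\Pr[\cE_j]=e^{-1/2}$ gives $\E[\phi_k(-s)\mid\cE_j]$, and
\[
\E[1-\phi_k(-s)\mid\cE_j]=1-e^{-(1-C_k(s))/2}\ge0.39\,\big(1-C_k(s)\big).
\]
The inequality holds by concavity, since $1-e^{-1/2}>0.39$.

Multiply by $\gamma_kp_{i,k}e^{-\nu_is}$, sum over $k$, and integrate over $s$. With $w_{i,i'}:=\sum_k\gamma_k\,p_{i,k}\,p_{i',k}$, the result is
\[
\E[D_i\mid\cE_j]\ge0.39\,\Big(g_i-\sum_{i'}y_{i',j}\,\frac{w_{i,i'}}{\nu_i+\nu_{i'}}\Big).
\]
Proposal probabilities are at most $1$, so $w_{i,i'}\le\Gamma_{i'}\le\nu_{i'}$ and $w_{i,i'}\le\Gamma_i$. Applying these two bounds in turn,
\begin{equation}\label{eq:key}
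\frac{w_{i,i'}}{\nu_i+\nu_{i'}}\le\frac{w_{i,i'}}{\nu_i+w_{i,i'}}\le\frac{\Gamma_i}{\nu_i+\Gamma_i}=\frac{g_i}{1+g_i}.
\end{equation}
The lemma follows because $\sum_{i'}y_{i',j}=1$ and $g_i-g_i/(1+g_i)=g_i^2/(1+g_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottom}]
Since $\hat p_{i,k}\phi_k\le p_{i,k}(\phi_k+0.04)$, we have $d_i(t)\le\nu_i+0.04\,\Gamma_i-S_i(t)$. We insert this into the definition of $L_i$ and use $e^a\ge1+a$, which holds for all real $a$:
\[
L_i\ge\frac{\lambda_i}2\int_0^\infty e^{-\nu_it}\Big(1-0.04\,\Gamma_it+\int_0^tS_i(-s)\,ds\Big)dt
=\frac{q_i}2\,\big(1-0.04\,g_i+D_i\big).
\]
The equality follows by exchanging the two integrals and using $\lambda_i/\nu_i=q_i$. Hence
\begin{equation}\label{eq:split}
\Lambda_j(H)\ge\frac12\sum_{i\in H}\hat p_{i,j}\,q_i\,(1-0.04\,g_i)+\Delta,
\qquad\text{where}\quad
\Delta:=\frac12\sum_{i\in H}\hat p_{i,j}\,q_i\,D_i .
\end{equation}
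Only $\Delta$ is random on the right-hand side. It lies in $[0,0.52]$, because $\hat p_{i,j}q_i\le1.04\,y_{i,j}$ and $D_i\le1$. On this interval $e^{-a}\le1-0.77\,a$, by convexity and $e^{-0.52}<0.595<1-0.77\cdot0.52$. So we need only the mean of $\Delta$, however the $D_i$ are correlated. By Lemma~\ref{lem:shield} and $0.77\cdot0.39>0.3$,
\[
\E[e^{-\Delta}\mid\cE_j]\le1-0.77\,\E[\Delta\mid\cE_j]
\le\exp\Big(-\frac12\sum_{i\in H}\hat p_{i,j}\,q_i\cdot0.3\,\frac{g_i^2}{1+g_i}\Big).
\]
Combining this with \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{The Gain on a Single Edge: Proof of Lemma~\ref{lem:edge}}

\begin{proof}
We drop the indices $i$ and $j$. If $\hat p=1.04\,p$, then $\hat pq=1.04\,y$. Since $h(g)\ge1-0.04g+0.15g^2\ge0.997$, we get $\hat pqh(g)\ge1.03\,y$.

Otherwise $\hat p=1$. We have
\[
h(g)=1.03-(1-2g)\,\frac{0.03+0.13g}{1+g}\ \ge\ 1.03-0.04\,\frac{(1-2g)^+}{1-g}.
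\]
The equality is checked by expanding. The inequality holds because
\[
0.04(1+g)-(0.03+0.13g)(1-g)=0.01\big((1-3g)^2+4g^2\big)\ge0 .
\]
Multiplying by $q$ and using $\rho=q/(1-g)$ gives $qh(g)\ge1.03\,q-0.04\,(2q-\rho)^+$. Finally, the function $a\mapsto1.03\,a-0.04\,(2a-\rho)^+$ is increasing, and $q\ge y$.
\end{proof}

\section{Conclusion}

The theorem of \cite{AAPS24} can be proved with one algorithm, a compact LP, and direct calculations with Poisson variables. We chose the constants to make these calculations easy to check, and we do not expect $0.635$ to be optimal. The analysis uses only two priority classes and only the first-order effect of shielding. Refining either is a natural way to look for a better ratio.

\appendix

\section{Preliminaries}\label{app:prelim}

We use two standard facts.

\begin{fact}[Marking and thinning; see \cite{Kin93}]\label{fact:poisson}
Suppose that each point of a Poisson process is assigned to one of finitely many classes, independently of the other points, with probabilities that may depend on its position. Then the sizes of the classes are independent, and each class of finite expected size has a Poisson distribution. Moreover, if $N\sim\Pois(m)$ and $a\in[0,1]$, then $\E[a^N]=e^{-m(1-a)}$.
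\end{fact}

\begin{fact}[Ergodic theorem and PASTA; see \cite{Nor97,Wol82}]\label{fact:pasta}
An irreducible, non-explosive continuous-time Markov chain with a stationary distribution $\pi$ is ergodic. Suppose that such a chain is observed by a Poisson stream of rate $\gamma$ whose future is independent of the past of the system. Suppose also that each arrival earns a bounded reward, whose mean given the past is $R(Q)$ when the arrival finds the chain in state $Q$. Then the reward per unit time converges to $\gamma\,\E_{Q\sim\pi}[R(Q)]$, almost surely and in expectation.
\end{fact}

\section{Deferred Proof of Section~\ref{sec:algo}}\label{app:lp}

\begin{proof}[Proof of Claim~\ref{clm:lp}]
Fix any online policy and any horizon $T>0$. Let $\gamma_jT\,y_{i,j}$ be the expected number of matches between types $i$ and $j$ in $[0,T]$. Let $Q_i(t)$ be the number of type-$i$ nodes that have arrived by time $t$ and have neither departed nor been matched, and put $q_i:=\frac1T\int_0^T\E[Q_i(t)]\,dt$.

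A type-$j$ arrival can be matched into $H\subseteq I$ only if it finds a waiting node with type in $H$. The policy cannot anticipate Poisson arrivals, so
\[
\sum_{i\in H}y_{i,j}\le\frac1T\int_0^T\Pr\Big[\sum_{i\in H}Q_i(t)\ge1\Big]dt .
\]
Taking $H=\{i\}$ gives \eqref{lp:online}, and taking $H=I$ gives \eqref{lp:cap}.

For general $H$, the sum $\sum_{i\in H}Q_i(t)$ is at most what it would be if no matches were made. That number is Poisson with mean at most $m:=\sum_{i\in H}\rho_i$. Hence $\sum_{i\in H}y_{i,j}\le1-e^{-m}$. Choosing $H=\{i:2y_{i,j}>\rho_i\}$, we get
\[
\sum_{i\in I}(2y_{i,j}-\rho_i)^+\le2(1-e^{-m})-m\le1-\ln2<\tfrac13,
\]
since $2(1-e^{-m})-m$ is largest at $m=\ln2$. This is \eqref{lp:jl}.

The policy cannot anticipate departures either, so in expectation $\mu_iTq_i$ nodes of type $i$ depart unmatched in $[0,T]$. No node is both matched and departs unmatched, so $\mu_iq_i+\sum_j\gamma_jy_{i,j}\le\lambda_i$. Increasing $q_i$ until equality holds gives \eqref{lp:flow} and preserves the other constraints. The resulting solution is feasible, and its value is the policy's expected reward in $[0,T]$ divided by $T$. As $T$ was arbitrary, the claim follows.
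\end{proof}

\end{document}
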